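# Spectral multiplicities of Gaussian and Poissonian automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all sets of spectral multiplicities of ergodic Gaussian automorphisms and of ergodic Poisson suspensions. In both classes a non-empty set $E\subset\mathbb N\cup\{\infty\}$ occurs if and only if $E=\{1\}$ or $E$ is unbounded. Every such set is realized by the Poisson suspension of a mixing ergodic conservative infinite measure preserving transformation. This solves two problems of Danilenko and Ryzhikov.

## 0. Introduction

For a unitary operator $U$, let $\mathcal M(U)\subset\mathbb N\cup\{\infty\}$ be the set of essential values of its multiplicity function. If $T$ is an automorphism of a standard $\sigma$-finite measure space, we put $U_Tf=f\circ T$ and $\mathcal M(T):=\mathcal M(U_T)$, the constants being removed when the measure is finite. An infinite measure preserving $T$ is called *mixing* if $U_T^n\to0$ weakly. This does not imply ergodicity. We write
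$$
\exp(U):=\bigoplus_{k\ge0}U^{\odot k},\qquad \exp_0(U):=\bigoplus_{k\ge1}U^{\odot k}.
$$

Two classical constructions produce probability preserving transformations with Koopman operators of this form. An orthogonal operator with complexification $U$ gives a *Gaussian automorphism* with Koopman operator $\exp(U)$ [CFS]. An infinite measure preserving $T$ gives its *Poisson suspension* $\widetilde T$, and $U_{\widetilde T}\cong\exp(U_T)$ [Ne], [Ro]. As in [DaR] and [Ry3], we do not require $U$ to have a simple spectrum.

Call $E\subset\mathbb N\cup\{\infty\}$ *unbounded* if it is infinite or contains $\infty$. Girsanov [Gi] showed in 1958 that the multiplicity set of an ergodic Gaussian automorphism is either $\{1\}$ or unbounded. Danilenko and Ryzhikov [DaR, §4] posed two problems:

- **(P1)** determine the multiplicity sets of weakly mixing Poisson suspensions;
- **(P2)** determine those of mixing Poisson suspensions.

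They raised the same problems for Gaussian automorphisms and asked whether the two classes give the same answers.

The following sets were known to occur.

- The set $\{1\}$: see [Gi], [New] for the Gaussian case and [DaR] for the Poissonian one.
- The sets $\{p,p^2,\dots\}$ and $\{1,3,3\cdot5,\dots\}$ [DaR] and, more generally than the first of these, the subsemigroups of $\mathbb N$ [Da].
- All sets containing $\infty$: see [Ry3] and [Ry4, §5].

Thus the known sets without $\infty$ have a special arithmetic structure. The main purpose of this paper is to show that no such structure is needed.

**Theorem 0.1.** *For a non-empty set $E\subset\mathbb N\cup\{\infty\}$ the following are equivalent:*

1. *$E$ is the set of spectral multiplicities of an ergodic Gaussian automorphism;*
2. *$E$ is the set of spectral multiplicities of an ergodic Poisson suspension;*
3. *$E$ is the set of spectral multiplicities of a mixing Gaussian automorphism;*
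4. *$E$ is the set of spectral multiplicities of a mixing Poisson suspension;*
5. *$E=\{1\}$ or $E$ is unbounded.*

For example, the primes form such a set, and so does every increasing sequence of integers, however fast it grows.

The idea is as follows. We take a measure on the circle for which a typical finite set of points is determined by its product. The multiplicities of $\exp(U)$ are then sums over partitions of finite sets. If the convolution powers of the measure are allowed in the spectrum of $U$ itself, the one-block partition contributes a free parameter to each sum. We use this parameter to round the sum up to an element of $E$. The Gaussian case follows quickly (Section 3).

The Poissonian case is harder, because $U$ must be a Koopman operator. The difficulty is greatest when the base is required to be ergodic, since disjoint unions, as in [DaR, Example 4.2], are then unavailable. We prove the result in this strong form.

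**Theorem 0.2.** *If $E=\{1\}$ or $E$ is unbounded, then there is a mixing ergodic conservative infinite measure preserving transformation $T$ with $\mathcal M(\widetilde T)=E$.*

The transformation $T$ is a skew product with a Gaussian fiber. A direct product would change the multiplicity at a $k$-point set only in steps of $k$. To obtain steps of size $1$, we attach to each point of the spectrum an infinite random set of *marks*. The Gaussian fiber uses the marks to single out one of the $k$ contributions.

The base of the skew product is built from an explicit rank-one transformation with a cocycle (Section 2). There we adapt three known devices:

- polynomial weak limits, used for symmetric powers in [Ag], [Ry1] and [DaR];
- Sidon spacers [Ry2];
- averaging over long blocks of similar stages, used in [Ry4] and, for symmetric squares, in [VR].

Quotients of Cartesian powers by permutation groups, which we use to prescribe $\min E$, are also a standard tool (see [Da]).

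## 1. Fock spaces and multiplicity functions

We use the following standard facts [CFS], [Ne], [Ro]. An orthogonal representation of a countable group gives a Gaussian action whose Koopman representation is the exponential of the complexified representation. A probability preserving transformation with Koopman operator $\exp(U)$ is ergodic (equivalently, weakly mixing) if and only if $U$ has a continuous spectrum. It is mixing if and only if $U^n\to0$ weakly.

It is convenient to work in Guichardet's model of the Fock space [Gu]. Let $(Z,\kappa)$ be a standard non-atomic $\sigma$-finite measure space. Denote by $\operatorname{Fin}(Z)$ the set of finite subsets of $Z$. We equip it with the measure $dA$ that equals the image of $\kappa^k/k!$ on the $k$-point sets and has mass $1$ at $\emptyset$. For $F\ge0$,
$$
\int\sum_{B\subset A}F(B,A\setminus B)\,dA=\iint F(B,C)\,dB\,dC.\tag{1-1}
$$

For a measurable function $w$ with values in $\{0,1,\dots,\infty\}$ on a measure space $Z'$, let $L^2(Z',w)$ be the direct integral of Hilbert spaces of dimensions $w(z)$. We agree that $0\cdot\infty=0$. A function $\zeta:Z\to\mathbb T$ extends to $\operatorname{Fin}(Z)$ by $\zeta(A):=\prod_{z\in A}\zeta(z)$. Let $M_{\zeta,w}$ be the multiplication by $\zeta(A)$ in $L^2(\operatorname{Fin}(Z),w)$. If $w(\emptyset)=0$, we put
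$$
\operatorname{Exp}w(A):=\sum_{\pi}\prod_{B\in\pi}w(B),
$$
where $\pi$ runs over the partitions of $A$ into non-empty blocks. In particular, $\operatorname{Exp}w(\emptyset)=1$.

**Lemma 1.1.** *If $w(\emptyset)=0$, then $\exp(M_{\zeta,w})\cong M_{\zeta,\operatorname{Exp}w}$. The isomorphism does not depend on $\zeta$.*

*Proof.* By (1-1), the $k$-th tensor power of $L^2(\operatorname{Fin}(Z),w)$ is a direct integral over $A\in\operatorname{Fin}(Z)$. Its fiber at $A$ is the sum of the spaces $\mathbb C^{w(B_1)}\otimes\dots\otimes\mathbb C^{w(B_k)}$ over the ordered partitions $(B_1,\dots,B_k)$ of $A$. The symmetric group permutes these partitions freely. Hence the symmetric part of the fiber has one summand for each unordered partition. On the whole fiber the operator acts by $\zeta(B_1)\cdots\zeta(B_k)=\zeta(A)$. ∎

We call $(Z,\kappa,\zeta)$ *free* if $A\mapsto\zeta(A)$ is one-to-one on a conull subset of $\operatorname{Fin}(Z)$. In this case $w$ is the multiplicity function of $M_{\zeta,w}$. So, by Lemma 1.1,
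$$
\mathcal M(\exp_0(M_{\zeta,w}))\ \text{ is the set of non-zero essential values of }\operatorname{Exp}w\text{ on }\{A\ne\emptyset\}.\tag{1-2}
$$

For completeness we prove Girsanov's alternative without assuming that $U$ has a simple spectrum.

**Lemma 1.2.** *If $U$ has a continuous spectrum, then $\mathcal M(\exp_0(U))$ is $\{1\}$ or unbounded.*

*Proof.* Represent $U$ as the multiplication by a function $\zeta$ in $L^2(Z,\kappa)$, with $\kappa$ a non-atomic probability. Then $\exp_0(U)$ is the multiplication by $\zeta(A)$ in $L^2(\operatorname{Fin}(Z)\setminus\{\emptyset\})$. Its multiplicity is at most $N$ if and only if $\zeta$ is at most $N$-to-one on a conull set.

Suppose that the spectrum is not simple. Then there are two mutually singular probability measures, absolutely continuous with respect to $dA$, which have the same image under $\zeta$. Coupling them over this image, we obtain a random pair $(A,A')$ with $A\ne A'$ and $\zeta(A)=\zeta(A')$.

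Take $k$ independent copies $(A_i,A_i')$. The sets $A_i\cup A_i'$ are almost surely pairwise disjoint. Choose one of $A_i,A_i'$ for each $i$ and form the union. This gives $2^k$ different sets with the same product. By (1-1), each of them has an absolutely continuous distribution. So $\zeta$ is not $(2^k-1)$-to-one on any conull set. ∎

## 2. A $(C,F)$-construction with a cocycle

Let $H:=\bigoplus_{j\ge0}\mathbb Z$ and $\Gamma:=H\times\mathbb Z$. Their dual groups are $\Theta:=\mathbb T^{\mathbb Z_+}$ and $\Omega:=\Theta\times\mathbb T$. We write $\gamma=(\eta(\gamma),\tau(\gamma))$ for $\gamma\in\Gamma$, and
$$
\gamma(\omega):=\theta(\eta(\gamma))\,\zeta^{\tau(\gamma)}\qquad\text{for }\omega=(\theta,\zeta)\in\Omega.
$$
We identify $\mathbb Z$ with $\{0\}\times\mathbb Z\subset\Gamma$.

Fix a sequence $(a_l,\gamma_l)_{l\ge1}$ in which every element of $\mathbb N\times\Gamma$ occurs infinitely often, and put $r_l:=2l(a_l+1)$. Divide $\mathbb N$ into consecutive intervals $I_l$ of length $r_l^{4l}$. When $n\in I_l$, we write $a,\gamma,r$ for $a_l,\gamma_l,r_l$. Starting from $h_0:=0$, let
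$$
L_n:=100(h_{n-1}+|\tau(\gamma)|+1),\qquad h_n:=10^rL_n,\qquad F_n:=\{-h_n,\dots,h_n\}.
$$
The set $C_n\subset\Gamma$ consists of the following $r$ elements:
$$
b_i:=10^iL_n\quad(1\le i\le r-a-1),\qquad b_i':=b_i+L_n\quad(1\le i\le a),\qquad b'_{a+1}:=b_{a+1}+L_n-\gamma .
$$
Put $\iota(b_i):=10^i$ and $\iota(b_i'):=10^i+1$. We will use three obvious properties.

- **(a)** $|\tau(c)-\iota(c)L_n|\le L_n/100$ for all $c\in C_n$.
- **(b)** $\iota(c')-\iota(c)=1$ exactly when $(c,c')=(b_i,b_i')$. Every non-zero integer has at most $a+1$ representations of the form $\iota(c')-\iota(c)$.
- **(c)** The sets $F_{n-1}+\tau(c)$, $c\in C_n$, are pairwise disjoint and lie in $[0,h_n/2]$.

Let $X_n:=F_n\times C_{n+1}\times C_{n+2}\times\cdots$. Embed $X_n$ into $X_{n+1}$ by
$$
(f,c_{n+1},c_{n+2},\dots)\mapsto(f+\tau(c_{n+1}),c_{n+2},\dots),
$$
and let $X:=\bigcup_nX_n$. For $f\in F_n$, the *level* $[f]_n\subset X_n$ is the set of points with first coordinate $f$. Let $\mu$ be the measure that gives each level of $X_n$ mass $(\#C_1\cdots\#C_n)^{-1}$. Then $\mu(X)=\infty$. Adding $1$ to the first coordinate defines a rank-one, hence ergodic, transformation $P$ of $(X,\mu)$.

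Define $\beta_n:F_n\to H$ inductively by $\beta_0:=0$ and
$$
\beta_n(f+\tau(c)):=\beta_{n-1}(f)+\eta(c),\qquad f\in F_{n-1},\ c\in C_n,
$$
with $\beta_n:=0$ elsewhere. The formula
$$
\varphi(x):=\beta_n(f)-\beta_n(f+1),\qquad x\in[f]_n,\ f<h_n,
$$
consistently defines a cocycle $\varphi:X\to H$. For $\theta\in\Theta$ let
$$
U_\theta F(x):=\theta(\varphi(x))F(Px),\qquad F\in L^2(X,\mu).
$$
Finally, put
$$
Q_n(\omega):=\sum_{c\in C_n}c(\omega),\qquad \Pi_n:=\prod_{j\le n}\frac{|Q_j|^2}{\#C_j}.
$$
By (c), $\Pi_n$ is a trigonometric polynomial in $\zeta$ of degree at most $h_n/2$.

**Lemma 2.1.** *The operator $U_\theta$ is unitarily equivalent, measurably in $\theta$, to the multiplication by $\zeta$ in $L^2(\mathbb T,\sigma_\theta)$. Here $\sigma_\theta$ is the continuous probability measure such that*
$$
\int u\,d\sigma_\theta=\int u(\zeta)\,\Pi_n(\theta,\zeta)\,d\zeta\tag{2-1}
$$
*for all trigonometric polynomials $u$ of degree at most $h_n/2$. Moreover, $\widehat\sigma_\theta(t)\to0$ as $|t|\to\infty$, uniformly in $\theta$, and $\sigma_{\bar\theta}$ is the image of $\sigma_\theta$ under complex conjugation.*

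*Proof.* Let $e_{n,f}:=\theta(\beta_n(f))1_{[f]_n}$. Then $U_\theta e_{n,f}=e_{n,f-1}$ for $f>-h_n$, and
$$
e_{n-1,f}=\sum_{c\in C_n}\overline{\theta(\eta(c))}\,e_{n,f+\tau(c)}.
$$
Hence
$$
e_{0,0}=\overline{Q_1\cdots Q_n}\,(\theta,U_\theta)\,e_{n,0}.\tag{2-2}
$$
The vectors $e_{n,f}$, $f\in F_n$, are orthogonal. So (2-2) and (c) give (2-1) for the spectral measure $\sigma_\theta$ of $e_{0,0}$. The assertion about $\sigma_{\bar\theta}$ follows from (2-1).

The modulus of an eigenvector of $U_\theta$ would be a non-zero $P$-invariant function in $L^2$, which is impossible. Thus the spectrum of $U_\theta$ is continuous. The polynomial in (2-2) has finitely many zeros, so $e_{0,0}$ and $e_{n,0}$ generate the same cyclic space. This space contains all the $e_{n,f}$. Therefore $e_{0,0}$ is a cyclic vector.

Let $n\in I_l$ and $h_{n-1}/2<|t|\le h_n/2$. Expand $|Q_n|^2$ in (2-1) as a sum over pairs $(c,c')$. The Fourier coefficients of $\Pi_{n-1}$ are bounded by $1$ and vanish outside $[-h_{n-1}/2,h_{n-1}/2]$. By (a), all pairs that contribute to $\widehat\sigma_\theta(t)$ have the same non-zero value of $\iota(c')-\iota(c)$. By (b),
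$$
|\widehat\sigma_\theta(t)|\le\frac{a+1}r=\frac1{2l}.\qquad∎
$$

The next lemma says that a product of typical spectral points determines both the points and their parameters $\theta$.

**Lemma 2.2.** *Let $\nu$ be any probability measure on $\Theta$, and let $\sigma:=\int\delta_\theta\times\sigma_\theta\,d\nu(\theta)$. Then $(\Omega,\sigma,\zeta)$ is free.*

*Proof.* For $n\in I_l$ let $p_n(\omega):=(a+\gamma(\omega))/r$. We claim that
$$
\int\zeta^{L_n}u\,d\sigma_\theta=\int p_nu\,d\sigma_\theta\qquad\text{if }\deg u\le h_{n-1}.\tag{2-3}
$$
By (2-1), we may replace $\sigma_\theta$ on both sides with
$$
\frac1r\,\Pi_{n-1}\sum_{c,c'\in C_n}c(\omega)\overline{c'(\omega)}\,d\zeta .
$$
The polynomials $u\Pi_{n-1}$ and $p_nu\Pi_{n-1}$ have degree less than $L_n/10$. By (a) and (b), only the pairs $(b_i,b_i')$ contribute on the left, and only the pairs $c=c'$ contribute on the right. Now $\zeta^{L_n}b_i(\omega)\overline{b_i'(\omega)}$ equals $1$ for $i\le a$ and equals $\gamma(\omega)$ for $i=a+1$. So both sides of (2-3) equal $\int p_nu\,\Pi_{n-1}\,d\zeta$.

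Fix $k$ and consider on $(\Omega^k,\sigma^k)$ the functions
$$
\xi_n(\omega_1,\dots,\omega_k):=\prod_{i=1}^k\zeta_i^{L_n}-\prod_{i=1}^kp_n(\omega_i),\qquad n\in I_l.
$$
They are bounded by $2$. If $n'<n$, then $\xi_{n'}$ has degree at most $h_{n-1}$ in each $\zeta_i$. By (2-3), the functions $\xi_n$, $n\in I_l$, are therefore pairwise orthogonal, and their average has norm at most $2r_l^{-2l}$. Since $\sum_lr_l^{-2l}<\infty$, this average is $o(r_l^{-l})$ almost everywhere. Thus for almost every $A\in\operatorname{Fin}(\Omega)$,
$$
\frac1{\#I_l}\sum_{n\in I_l}\zeta(A)^{L_n}=r_l^{-\#A}\prod_{\omega\in A}\big(a_l+\gamma_l(\omega)\big)+o(r_l^{-l}).\tag{2-4}
$$

Suppose that $A$ and $A'$ satisfy (2-4) and $\zeta(A)=\zeta(A')$. Letting $l\to\infty$ along the indices with $(a_l,\gamma_l)=(1,0)$, we get $\#A=\#A'$. Using all the other pairs, we then get
$$
\prod_{\omega\in A}(a+\gamma(\omega))=\prod_{\omega\in A'}(a+\gamma(\omega))\qquad\text{for all }a\in\mathbb N,\ \gamma\in\Gamma.
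$$
Both sides are polynomials in $a$, so $\sum_{\omega\in A}\gamma(\omega)=\sum_{\omega\in A'}\gamma(\omega)$ for all $\gamma$. The counting measures of $A$ and $A'$ have the same Fourier coefficients, whence $A=A'$. ∎

**Lemma 2.3.** *Let $H$ act ergodically by measure preserving transformations on a standard $\sigma$-finite measure space $Y$. Put $S(x,y):=(Px,\varphi(x)\cdot y)$. Then all Cartesian powers $S^{\times m}$ are ergodic.*

*Proof.* First let $Y=H$ with the translation action, and write $\widehat P$ for $S$. To a point $(x,\eta)$ with $x\in[f]_n$ assign
$$
g_n:=(\eta+\beta_n(f),f)\in H\times F_n.
$$
Then $g_{n+1}=g_n+c_{n+1}$, and $\widehat P$ adds $1$ to $g_n$. Adding $\gamma$ to $g_n$ for large $n$ defines a measure preserving action of $\Gamma$ on $X\times H$.

For $g\in(H\times F_N)^m$, let $[g]_N\subset(X\times H)^m$ be the set where the $m$-tuple of coordinates $g_N$ equals $g$. It is a copy of $\prod_{n>N}C_n^m$, with a multiple of the uniform product measure. Let $D$ be a $\widehat P^{\times m}$-invariant set, and let $d_N(g)$ be its density in $[g]_N$. Fix $\gamma\in\Gamma$, put $\gamma':=(\gamma,0,\dots,0)$, and suppose that $g+\gamma'\in(H\times F_N)^m$.

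Call $n>N$ *special* for a point of $[g]_N$ if $n\in I_l$ with $(a_l,\gamma_l)=(1,\gamma)$ and the $n$-th coordinate of the point is
$$
\text{either}\quad(b_2,b_1,\dots,b_1)\quad\text{or}\quad(b_2',b_1',\dots,b_1').
$$
The series $\sum\#I_l\cdot r_l^{-m}$ over these $l$ diverges. Hence almost every point has a first special $n$, and for half of the points it is of the first kind.

Apply $(\widehat P^{\times m})^{L_n}$ to such a point. We have $b_2+L_n=b_2'+\gamma$ and $b_1+L_n=b_1'$. So the image is the point of $[g+\gamma']_N$ with the same coordinates, except that the $n$-th one is now of the second kind. This gives a measure preserving injection of half of $[g]_N$ into $[g+\gamma']_N$ along orbits. Consequently,
$$
d_N(g+\gamma')\ge d_N(g)-\tfrac12 .
$$
By martingale convergence, $1_D(\gamma'z)\ge1_D(z)-\frac12$ for almost every $z$. The same argument applies to every $\gamma$ and to each of the $m$ coordinates, so $D$ is $\Gamma^m$-invariant. Then $d_N(g)$ does not depend on $g$, and $D$ is null or conull.

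Now let $Y$ be arbitrary and let $F$ be $S^{\times m}$-invariant. For almost every $y\in Y^m$, the function $(x,\eta)\mapsto F(x,\eta\cdot y)$ on $X^m\times H^m$ is $\widehat P^{\times m}$-invariant, hence constant. So $F$ is an $H^m$-invariant function of $y$ alone, and it is constant. ∎

From now on $\rho:=\sigma_1$ is the spectral measure corresponding to the trivial character. It is symmetric, and $\widehat\rho(t)\to0$. By Lemma 2.2 with $\nu=\delta_1$, the triple $(\mathbb T,\rho,\zeta)$ is free, where $\zeta$ is the identity map. In particular, $P$ is mixing and
$$
\mathcal M(\widetilde P)=\{1\}.\tag{2-5}
$$
This is an explicit form of [DaR, Theorem 0.4].

## 3. Spectral multiplicities of Gaussian automorphisms

In this section we realize every unbounded set $E$ by a mixing Gaussian automorphism. This will also follow from Theorem 0.2, but the direct proof shows the rounding procedure in its simplest form.

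Let $\lceil s\rceil$ be the least element of $E$ that is not less than $s$, and put
$$
\Delta(s):=\lceil s\rceil-s\quad(s<\infty),\qquad\Delta(\infty):=0.
$$
The value $s=\infty$ will arise only when $\infty\in E$. Thus we always have $s+\Delta(s)\in E$. Fix a Borel function $\psi:\mathbb T\to E$ such that $\psi(\bar t)=\psi(t)$ and each element of $E$ is taken on a set of positive $\rho$-measure.

Define $w$ on $\operatorname{Fin}(\mathbb T)$ by induction on the cardinality. Let $w(\emptyset):=0$ and $w(\{t\}):=\psi(t)$. For $\#A\ge2$ let
$$
w(A):=\Delta\Big(\sum_{\pi\ne\{A\}}\prod_{B\in\pi}w(B)\Big).
$$
Then $\operatorname{Exp}w(A)\in E$ for every $A\neq\emptyset$, and all elements of $E$ are already essential values on the one-point sets. By (1-2), $\mathcal M(\exp_0(M_{\zeta,w}))=E$.

Since $w(\bar A)=w(A)$, the operator $M_{\zeta,w}$ commutes with the antilinear isometric involution $F(A)\mapsto\overline{F(\bar A)}$. It is therefore the complexification of an orthogonal operator. Its powers tend weakly to $0$, because its spectral type is dominated by the convolution powers of $\rho$. The corresponding Gaussian automorphism is mixing and has multiplicity set $E$.

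## 4. Poisson suspensions of ergodic transformations

In this section we prove Theorems 0.2 and 0.1.

The case $E=\{1\}$ is (2-5). For $E=\{\infty\}$, take a mixing ergodic conservative infinite measure preserving $T$ with $\mathcal M(T)=\{\infty\}$, which exists by [DaR, Theorem 0.1]. Every $U_T^{\odot k}$ then has infinite homogeneous multiplicity, so $\mathcal M(\widetilde T)=\{\infty\}$.

From now on $E$ is unbounded and $m:=\min E<\infty$. We keep the notation $\Delta$, $\psi$ from Section 3.

### Step 1. Marks

Let $R$ be the automorphism of a probability space $(V,\mu_V)$ generated by the stationary Gaussian process $(g\circ R^n)_{n\in\mathbb Z}$ with spectral measure $\rho$. We identify $L^2(V)$ with $L^2(\operatorname{Fin}(\mathbb T))$, so that $U_R$ is the multiplication by $\zeta(D)$. The Hermite polynomial $\mathrm{He}_k(g)$ corresponds to a non-zero multiple of the indicator of the $k$-point sets.

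Choose a real number $\alpha$ that is not a zero of any Hermite polynomial, and let $V':=\{g>\alpha\}$. For $k\ge1$,
$$
\int_{V'}\mathrm{He}_k(g)\,d\mu_V=(2\pi)^{-1/2}e^{-\alpha^2/2}\,\mathrm{He}_{k-1}(\alpha)\ne0.
$$
So the unit vector $\mu_V(V')^{-1/2}1_{V'}$ corresponds to a nowhere vanishing function on $\operatorname{Fin}(\mathbb T)$ that depends only on the cardinality. Since $(\mathbb T,\rho,\zeta)$ is free, this vector is cyclic for $U_R$. The square of its modulus is the density of a probability measure $\lambda$ on $\operatorname{Fin}(\mathbb T)$. This measure is equivalent to $dD$ and invariant under conjugation, and $\lambda(\{\emptyset\})<1$.

Let
$$
Y_N:=V^N\times V'\times V'\times\cdots,\qquad Y:=\bigcup_{N\ge0}Y_N.
$$
Equip $Y$ with the $\sigma$-finite measure whose restriction to $Y_N$ is the product of copies of $\mu_V/\mu_V(V')$. The group $H$ acts on $Y$ by $(\eta\cdot y)_j:=R^{\eta_j}y_j$, $j\ge0$.

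This action preserves the measure. It is ergodic by the ergodicity of $R$ and the zero-one law. The vector $1_{Y_0}$ is cyclic for it, because its cyclic space contains $L^2(V^N)\otimes1_{V'\times V'\times\cdots}$ for every $N$. The spectral measure $\nu$ of this vector is the image of $\lambda^{\mathbb Z_+}$ under the map
$$
(D_j)_{j\ge0}\mapsto(\zeta(D_j))_{j\ge0}\in\Theta,
$$
which is one-to-one mod $0$.

We may thus regard $\nu$-almost every $\theta\in\Theta$ as a subset of $K:=\mathbb Z_+\times\mathbb T$, whose $j$-th *row* is $D_j$. The points of $K$ are called *marks*. The rows of $\theta$ are finite, independent and distributed according to $\lambda$. Hence $\theta$ is almost surely non-empty, and $\nu$ is non-atomic. A finite set $D\subset K$ defines a character $\chi_D\in\Theta$ by the same formula, and disjoint unions correspond to products of characters.

Equip $K$ with the product of the counting measure and $\rho$. We need the following property of $\nu$.

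**(∗)** *The map $(\theta,D)\mapsto(\theta\cup D,D)$ is a non-singular isomorphism from $\Theta\times\operatorname{Fin}(K)$ onto the space of pairs $(\theta,D)$ with $D$ a finite subset of $\theta$. The latter space carries $\nu$ and the counting measures on the fibers.*

Indeed, it suffices to consider the sets $D$ lying in the first $N$ rows. The other rows are independent of these and are not changed. On the first $N$ rows, $\nu$ is equivalent to the measure on $\operatorname{Fin}(\{0,\dots,N-1\}\times\mathbb T)$, and (1-1) applies.

Let $\sigma$ be the measure on $\Omega$ associated with this $\nu$ in Lemma 2.2. Each $\omega\in\Omega$ carries a set of marks $\theta(\omega)$. Complex conjugation acts on $K$, $\Theta$ and $\Omega$ and preserves the measures.

### Step 2. The transformation $T$

Consider the space
$$
Z:=\operatorname{Fin}(K)^m\times\operatorname{Fin}(\Omega)=\operatorname{Fin}(K\sqcup\dots\sqcup K\sqcup\Omega).
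$$
We write its points as $(\mathbf D;B)$, where $\mathbf D=(D_1,\dots,D_m)$. Let $\mathfrak S$ be the group of permutations of the indices $2,\dots,m$. Let $w:Z\to\{0,1,\dots,\infty\}$ be a Borel function that vanishes at the empty set and is invariant under $\mathfrak S$ and under conjugation. It will be specified in Step 3.

The group $H^m\times\mathbb Z$ acts in $L^2(Z,w)$ by multiplication by the characters
$$
(\chi_{D_1},\dots,\chi_{D_m},\zeta(B)),
$$
and $\mathfrak S$ acts by permuting the $D_i$. All these operators commute with the involution $F(z)\mapsto\overline{F(\bar z)}$. So we obtain a Gaussian action of $(H^m\rtimes\mathfrak S)\times\mathbb Z$ on a probability space $W$. By Lemma 1.1, the Koopman representation of $H^m\times\mathbb Z$ in $L^2(W)$ is the multiplication by the same characters in $L^2(Z,\operatorname{Exp}w)$.

Let $S(x,y):=(Px,\varphi(x)\cdot y)$ on $X\times Y$. Define a transformation $T'$ of $(X\times Y)^m\times W$ by
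$$
T'\big((x_i,y_i)_{i=1}^m,\,v\big):=\big((S(x_i,y_i))_{i=1}^m,\ (\varphi(x_1),\dots,\varphi(x_m),1)\cdot v\big).
$$
The finite group $\mathfrak S$ acts on this space by permuting the pairs $(x_i,y_i)$ and acting on $v$ at the same time. This action commutes with $T'$. We let
$$
T:=T'/\mathfrak S .
$$
It preserves an infinite non-atomic $\sigma$-finite measure.

**Lemma 4.1.** *We have $U_T\cong M_{\zeta,q}$ and $U_{T'}\cong M_{\zeta,(m-1)!\,q}$, where $q$ is the function on $\operatorname{Fin}(\Omega)$ given by*
$$
q(A):=\sum_{\omega_1,\{\omega_2,\dots,\omega_m\}}\ \sum_{D_i\subset\theta(\omega_i)}\operatorname{Exp}w\big(\mathbf D;\,A\setminus\{\omega_1,\dots,\omega_m\}\big).\tag{4-1}
$$
*The outer sum runs over the choices of a point $\omega_1\in A$ and an unordered set of $m-1$ other points of $A$. The inner sum runs over finite subsets.*

*Proof.* Let $H^m\times\mathbb Z$ act diagonally on $Y^m\times W$, with $\mathbb Z$ acting trivially on $Y^m$. By (∗), its Koopman representation is the multiplication by $(\theta_1,\dots,\theta_m,\zeta(B))$ in $L^2(\Theta^m\times\operatorname{Fin}(\Omega),b)$, where
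$$
b(\theta_1,\dots,\theta_m;B):=\sum_{D_i\subset\theta_i}\operatorname{Exp}w(\mathbf D;B).
$$
The transformation $T'$ is a skew product over $P^{\times m}$ with fiber $Y^m\times W$. Hence $U_{T'}$ is the direct integral of the operators
$$
\zeta(B)\,U_{\theta_1}\otimes\dots\otimes U_{\theta_m},
$$
taken with multiplicities $b$. By Lemma 2.1, $U_{T'}$ is therefore the multiplication by $\zeta(\omega_1)\cdots\zeta(\omega_m)\zeta(B)$ in $L^2(\Omega^m\times\operatorname{Fin}(\Omega),b)$.

In this model the action of $H^m$ on the fiber $Y^m\times W$ is the multiplication by $(\theta(\omega_1),\dots,\theta(\omega_m))$. The group $\mathfrak S$ normalizes this action and permutes its coordinates. Fix a Borel linear order on $\Theta$, and let $\mathcal L$ be the spectral subspace where $\theta(\omega_2)<\dots<\theta(\omega_m)$. It is $U_{T'}$-invariant. Since $\nu$ is non-atomic, the whole space is the orthogonal sum of the $\mathfrak S$-translates of $\mathcal L$.

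So $U_{T'}$ is the sum of $(m-1)!$ copies of $U_{T'}|_{\mathcal L}$. Its restriction $U_T$ to the $\mathfrak S$-invariant functions is equivalent to one such copy. It remains to apply (1-1) to the map $(\omega_1,\dots,\omega_m,B)\mapsto\{\omega_1,\dots,\omega_m\}\cup B$. ∎

By Lemma 2.2 and (1-2), $\mathcal M(\widetilde T)$ is the set of non-zero essential values of
$$
\Phi:=\operatorname{Exp}q
$$
on the non-empty sets. Note that $\Phi(A)=0$ if $0<\#A<m$.

### Step 3. The choice of $w$

Let $d\subset K$ be a set with finite rows. Denote by $d|_J$ its part in the rows $0,\dots,J$. If $d\ne\emptyset$, let $j(d)$ be the number of its first non-empty row, and put
$$
\operatorname{key}(d):=\big(j(d),\ \min\{|\arg t|:(j(d),t)\in d\}\big),\qquad \arg t\in(-\pi,\pi].
$$
We order the keys lexicographically and let $\operatorname{key}(\emptyset)$ exceed all the others. Keys are invariant under conjugation.

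For $\omega\in\Omega$ we write $j(\omega)$ and $\operatorname{key}(\omega)$ for $j(\theta(\omega))$ and $\operatorname{key}(\theta(\omega))$. Since $\rho$ is continuous, the points of almost every $A\in\operatorname{Fin}(\Omega)$ have pairwise different keys. Put
$$
J(B):=\max_{\omega\in B}j(\omega),\qquad J(\emptyset):=0.
$$

A *pattern* is an unordered list of $k\ge m$ finite subsets of $K$, called its *members*, of one of two kinds:

- $k=m$, and all marks lie in row $0$;
- $k>m$, all members $d$ are non-empty, and no mark lies beyond the row $\max_dj(d)$.

The *size* of a pattern is $k$ plus the total number of marks in its members.

We call $(\mathbf D;B)\in Z$ *regular* if

- all the $D_i$ lie in the rows $0,\dots,J(B)$;
- $D_1\ne\emptyset$, and $\operatorname{key}(D_1)<\operatorname{key}(D_i)$ for $i>1$;
- $\operatorname{key}(D_i)<\operatorname{key}(\omega)$ for all $i$ and all $\omega\in B$.

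In this case the sets $D_1,\dots,D_m$ and $\theta(\omega)|_{J(B)}$, $\omega\in B$, form a pattern $p(\mathbf D;B)$. We look for $w$ in the form
$$
w(\mathbf D;B):=\begin{cases}u(p(\mathbf D;B))&\text{if }(\mathbf D;B)\text{ is regular},\\0&\text{otherwise,}\end{cases}
$$
where $u$ is a Borel function on patterns that is invariant under conjugation. Every such $w$ satisfies the requirements of Step 2.

If $\#A\ge m$, let $A^\circ$ be $A$ without the $m$ points of smallest keys. The sets $\theta(\omega)|_{J(A^\circ)}$, $\omega\in A$, form a pattern $p(A)$. The following lemma provides the free parameter that we need.

**Lemma 4.2.** *For each pattern $p$ there is a finite sum $s(p)$ of products of values of $u$ at patterns of smaller size such that, for almost every $A$ with $\#A\ge m$,*
$$
\Phi(A)=\begin{cases}s(p(A))+u(p(A))&\text{if }p(A)\text{ contains a mark},\\ m&\text{otherwise.}\end{cases}
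$$
*The rule defining $s$ is Borel and commutes with conjugation. If $p$ has $m$ members and exactly one mark, then $s(p)=m$.*

*Proof.* Expand $\Phi(A)$ by means of (4-1). A term is specified by the following data:

1. a partition of $A$ into blocks;
2. in each block, a point $\omega_1$, an unordered set $\{\omega_2,\dots,\omega_m\}$, and finite sets $D_i\subset\theta(\omega_i)$;
3. for each block, a partition of $(\mathbf D;\text{ the rest of the block})$ into regular *pieces* $(\mathbf D';B')$.

The term equals the product of $u(p(\mathbf D';B'))$ over all pieces. The empty product is $1$.

Every piece satisfies $J(B')\le J(A^\circ)$. Indeed, if $\#A=m$, then $B'=\emptyset$, and if $\#A>m$, then $J(A^\circ)=J(A)$. Hence only the marks of $p(A)$ can occur in the sets $D_i$. The regularity and the pattern of each piece can also be read from $p(A)$. So there are finitely many terms, and their list depends only on $p(A)$.

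The same list makes sense for an arbitrary pattern $p$, with the members of $p$ in place of the sets $\theta(\omega)$. Let $s(p)$ be the sum of the terms in which all pieces have patterns of smaller size than $p$.

The pattern of a piece is obtained from $p(A)$ by deleting members and marks. So a term does not enter $s(p(A))$ only if nothing is deleted for one of its pieces. In that case there is a single block and a single piece, and $D_i=\theta(\omega_i)|_{J(A^\circ)}$ for all $i$. Regularity then forces $\omega_1$ to be the point of $A$ with the smallest key, and $\{\omega_1,\dots,\omega_m\}=A\setminus A^\circ$. Conversely, this choice is regular whenever $p(A)$ contains a mark. So in this case there is exactly one such term, and it equals $u(p(A))$.

If $p(A)$ contains no mark, then $\#A=m$ and no piece is possible. There are $m$ terms, one for each choice of $\omega_1$, and each equals $1$. If $p$ has $m$ members and one mark, the same $m$ terms form $s(p)$. ∎

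We now define $u$ by induction on the size:
$$
u(p):=\begin{cases}\psi(t)-m&\text{if }p\text{ has }m\text{ members and a single mark }(0,t),\\ \Delta(s(p))&\text{otherwise.}\end{cases}
$$
This function is Borel and invariant under conjugation. It is finite if $\infty\notin E$.

By Lemma 4.2, $\Phi(A)\in E$ for almost every $A$ with $\#A\ge m$. For each $e\in E$, consider the $m$-point sets $A$ that have exactly one mark $(0,t)$ in row $0$, with $\psi(t)=e$. They form a set of positive measure, and $\Phi(A)=e$ on it. Therefore
$$
\mathcal M(\widetilde T)=E .
$$

### Step 4. Mixing and ergodicity

By Lemma 4.1, the spectral type of $U_T$ is dominated by the convolution powers of $\int\sigma_\theta\,d\nu(\theta)$. The Fourier coefficients of this measure tend to $0$ by Lemma 2.1. Hence $T$ is mixing, and so is $\widetilde T$.

Since $T$ is a factor of $T'$, it suffices to show that $T'$ is ergodic. The transformation $T'$ is an extension of $S^{\times m}$ with probability fiber $W$, and $S^{\times m}$ is ergodic by Lemma 2.3. Write
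$$
U_{T'}=U_{S^{\times m}}\oplus U'',
$$
where $U''$ acts on the functions whose integral over $W$ vanishes.

Let $\mathcal A$ be the collection of $m$-point sets with no marks in row $0$. It has positive measure. By Lemma 4.1 with $w=0$, the operator $U_{S^{\times m}}$ has multiplicity $m!$ on $\zeta(\mathcal A)$. For $A\in\mathcal A$ we have $q(A)=\Phi(A)=m$, so $U_{T'}$ has the same finite multiplicity $m!$ there. Thus $U''$ has multiplicity $0$ almost everywhere on $\zeta(\mathcal A)$. In particular, $U_{S^{\times m}}$ does not embed into $U''$.

Suppose that $F$ is a non-constant bounded $T'$-invariant function. Its integral over $W$ is $S^{\times m}$-invariant, hence constant, and we may assume that it is $0$. The integral of $|F|^2$ over $W$ is also constant, and we may assume that it is $1$. Then $f\mapsto fF$ is an isometric embedding of $U_{S^{\times m}}$ into $U''$, a contradiction.

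Hence $T$ is ergodic. An ergodic invertible transformation of a non-atomic space is conservative. Theorem 0.2 is proved. ∎

*Proof of Theorem 0.1.* A Poisson suspension $\widetilde T$ is spectrally equivalent to the Gaussian automorphism associated with $U_T$. This gives (4)⇒(3) and (2)⇒(1). The implications (4)⇒(2) and (3)⇒(1) are trivial. Finally, (1)⇒(5) is Lemma 1.2, and (5)⇒(4) follows from Theorem 0.2. ∎

## 5. Concluding remarks

**5.1.** In general, the transformation $T$ in Theorem 0.2 cannot be of rank one, and the Gaussian automorphism in Theorem 0.1 cannot be generated by a single stationary process.

Indeed, let $U$ have a simple continuous spectrum of type $\varrho$, and suppose that $1\notin\mathcal M(\exp_0(U))$. Then $\varrho\ll\sum_{k\ge2}\varrho^{*k}$. Taking convolutions and iterating, we get $\varrho^{*j}\ll\sum_{k\ge N}\varrho^{*k}$ for all $j$ and $N$. Hence $\mathcal M(\exp_0(U))=\{\infty\}$.

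So in these narrower classes every multiplicity set other than $\{\infty\}$ contains $1$. We do not know whether all unbounded sets containing $1$ occur in them.

**5.2.** For $E\ne\{\infty\}$ the construction also has a rigid version. After each block $I_l$, insert one stage with
$$
L_n=100(h_{n-1}+1),\qquad C_n=\{L_n,2L_n,\dots,lL_n\},\qquad h_n=10^lL_n.
$$
At these stages $\widehat\sigma_\theta(L_n)=1-1/l$ for all $\theta$. The decay of $\widehat\sigma_\theta$ is lost, but it was used only to prove mixing. The rest of the proof is unchanged, and Lemma 4.1 shows that $U_T^{L_n}\to I$ along the inserted stages. We obtain a rigid ergodic $T$ whose suspension is rigid and weakly mixing, with $\mathcal M(\widetilde T)=E$.

**5.3.** All parameters in Section 2 are explicit. In particular, the mixing Poisson suspension $\widetilde P$ with a simple spectrum is obtained without the non-effective stopping times discussed in [DaR, 5.2].
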